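\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\dd{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{From Maxwell-Schr\"odinger to Euler-Maxwell in the frame of the fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ben-Porat's theorem that the pressureless Euler-Maxwell system is the monokinetic semiclassical limit of the Maxwell-Schr\"odinger equation. Written in the frame of the limiting fluid, the Schr\"odinger equation has the modulated kinetic energy as its Hamiltonian. The evolution of that energy then comes from a single commutator of first order operators. One vector identity handles the electromagnetic field. The hypotheses are those of the original theorem, and all of its conclusions are recovered, including the exact formula for the derivative of the corrected modulated energy.
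\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\subsection{Background.}
A non-relativistic charged quantum particle interacting with its own electromagnetic field is described, in the Coulomb gauge on $\R^{3}$, by the Maxwell-Schr\"odinger equation
\begin{equation}\tag{MS}\label{MS}
\begin{cases}
i\hbar\partial_{t}\psi_{\hbar}=\frac12(i\hbar\nabla+A_{\hbar})^{2}\psi_{\hbar}+\varphi_{\hbar}\psi_{\hbar},\\
-\Delta\varphi_{\hbar}=\rho_{\hbar},\\
(\partial_{tt}-\Delta)A_{\hbar}=\mathbb{P}J_{\hbar},\quad \dv A_{\hbar}=0,
\end{cases}
\end{equation}
with data
\begin{equation}\tag{MS$^{\mathrm{in}}$}\label{MSin}
(\psi_{\hbar},A_{\hbar},\partial_{t}A_{\hbar})|_{t=0}=(\psi_{\hbar}^{\mathrm{in}},A_{0,\hbar}^{\mathrm{in}},A_{1,\hbar}^{\mathrm{in}}),\quad
\|\psi_{\hbar}^{\mathrm{in}}\|_{2}=1,\quad \dv A_{0,\hbar}^{\mathrm{in}}=\dv A_{1,\hbar}^{\mathrm{in}}=0.
\end{equation}
Here $\mathbb{P}=I-\nabla\Delta^{-1}\dv$ and $\varphi_{\hbar}=(4\pi|x|)^{-1}\ast\rho_{\hbar}$. The density, current and fields are
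\begin{gather*}
\rho_{\hbar}\coloneqq|\psi_{\hbar}|^{2},\qquad
J_{\hbar}\coloneqq-\Re\big(\overline{\psi_{\hbar}}(i\hbar\nabla+A_{\hbar})\psi_{\hbar}\big),\\
E_{\hbar}\coloneqq-\partial_{t}A_{\hbar}-\nabla\varphi_{\hbar},\qquad
B_{\hbar}\coloneqq\curl A_{\hbar}.
\end{gather*}
For general data the expected limit as $\hbar\to0$ is the Vlasov-Maxwell equation. For \textit{monokinetic} data it is the pressureless Euler-Maxwell system
\begin{equation}\tag{EM}\label{EM}
\begin{cases}
\partial_{t}\rho+\dv(\rho u)=0,\\
\partial_{t}u+u\cdot\nabla u=E+u\times B,\\
\partial_{t}E-\curl B=-\rho u,\quad \partial_{t}B+\curl E=0,\\
\dv E=\rho,\quad \dv B=0,
\end{cases}
\end{equation}
with data
\begin{equation}\tag{EM$^{\mathrm{in}}$}\label{EMin}
(\rho,u,E,B)|_{t=0}=(\rho^{\mathrm{in}},u^{\mathrm{in}},E^{\mathrm{in}},B^{\mathrm{in}}),\quad
\rho^{\mathrm{in}}\in\mathcal{P}(\R^{3}),\quad \dv E^{\mathrm{in}}=\rho^{\mathrm{in}},\quad \dv B^{\mathrm{in}}=0.
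\end{equation}

In the electrostatic case, the kinetic semiclassical limit goes back to Lions-Paul \cite{LP} and Markowich-Mauser \cite{MM}. Monokinetic limits are usually treated by Brenier's modulated energy method \cite{Br}, which was applied to Schr\"odinger-Poisson by Puel \cite{Pu} and to $N$-body Coulomb dynamics by Golse-Paul \cite{GP}. An external magnetic field is added in \cite{BP1}. For self-consistent fields, Leopold-Saffirio \cite{LS} derived the Vlasov-Maxwell equation with extended charges, and Salvi \cite{Sa} derived the relativistic Euler-Maxwell system from Klein-Gordon-Maxwell. Kim-Moon \cite{KM} obtained Euler-Maxwell with pressure, under a uniform bound on the wave function (see the discussion in \cite{BP}). The unconditional passage from \eqref{MS} to \eqref{EM}, for fluid velocities below the speed of light, is due to Ben-Porat \cite{BP}.

\subsection{Main results}
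Our aim is to give a simpler proof of the main theorem of \cite{BP}. Given solutions of \eqref{MS} and \eqref{EM}, put
\[
P\coloneqq i\hbar\nabla+A_{\hbar}+u,\qquad e_{\hbar}\coloneqq E_{\hbar}-E,\qquad b_{\hbar}\coloneqq B_{\hbar}-B.
\]
As in \cite{BP}, the \textit{quantum modulated energy} and its \textit{corrected} version are
\begin{align*}
\mathcal{H}_{\hbar}(t)&\coloneqq\mathcal{U}_{\hbar}(t)+\frac12\int_{\R^{3}}\big(|e_{\hbar}|^{2}+|b_{\hbar}|^{2}\big)\,\dd x,
\qquad \mathcal{U}_{\hbar}(t)\coloneqq\frac12\int_{\R^{3}}|P\psi_{\hbar}|^{2}\,\dd x,\\
\mathcal{G}_{\hbar}(t)&\coloneqq\mathcal{H}_{\hbar}(t)-\int_{\R^{3}}u\cdot(e_{\hbar}\times b_{\hbar})\,\dd x.
\end{align*}
We write $X\vee Y\coloneqq XY+YX$ and $R_{\hbar}\coloneqq|\psi_{\hbar}\rangle\langle\psi_{\hbar}|$, so that $\tr(XR_{\hbar})=\langle\psi_{\hbar},X\psi_{\hbar}\rangle$, where $\langle f,g\rangle=\int\overline{f}g\,\dd x$. The Maxwell stress tensor is
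\[
\sigma(e,b)\coloneqq e^{\otimes2}+b^{\otimes2}-\tfrac12\big(|e|^{2}+|b|^{2}\big)I.
\]
Matrices carry the Frobenius norm, and $\|\cdot\|_{\mathrm{BL}}$ is the norm dual to $W^{1,\infty}(\R^{3};\R^{3})$.

\begin{thm}[Ben-Porat \cite{BP}]\label{main}
Assume the following:
\begin{itemize}
\item $\rho^{\mathrm{in}}\in H^{3}(\R^{3})$ and $(u^{\mathrm{in}},E^{\mathrm{in}},B^{\mathrm{in}})\in H^{4}(\R^{3})$ obey \eqref{EMin}, and $(\rho,u,E,B)$ solves \eqref{EM} on $[0,T]$ with $(u,E,B)\in C([0,T];H^{4})$ and $\Lambda\coloneqq\|u\|_{L^{\infty}([0,T]\times\R^{3})}<1$.
\item $(\psi_{\hbar}^{\mathrm{in}},A_{0,\hbar}^{\mathrm{in}},A_{1,\hbar}^{\mathrm{in}})\in H^{4}\times H^{4}\times H^{3}$ obey \eqref{MSin}, and $(\psi_{\hbar},A_{\hbar})$ is the corresponding solution of \eqref{MS}.
\end{itemize}
Then
\begin{equation}\label{identity}
\begin{split}
\frac{\dd}{\dd t}\mathcal{G}_{\hbar}(t)={}&-\frac14\sum_{1\le j,k\le3}\tr\big(P_{j}\vee(P_{k}\vee\partial_{k}u^{j})R_{\hbar}\big)\\
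&+\int_{\R^{3}}D_{x}u:\sigma(e_{\hbar},b_{\hbar})\,\dd x-\int_{\R^{3}}\partial_{t}u\cdot(e_{\hbar}\times b_{\hbar})\,\dd x.
\end{split}
\end{equation}
With $K\coloneqq\sup_{[0,T]}\big(2\|D_{x}u\|_{\infty}+\|\partial_{t}u\|_{\infty}+\|\nabla\dv u\|_{\infty}\big)$, we have
\begin{equation}\label{bound}
\mathcal{H}_{\hbar}(t)\le\frac{1+\Lambda}{1-\Lambda}\exp\Big(\frac{Kt}{1-\Lambda}\Big)\big(\mathcal{H}_{\hbar}(0)+\hbar^{2}\big),\qquad t\in[0,T].
\end{equation}
Furthermore, for a constant $C$ depending only on $\sup_{[0,T]}\|u\|_{H^{1}}$,
\begin{equation}\label{convergence}
\|E_{\hbar}-E\|_{2}+\|B_{\hbar}-B\|_{2}+\|\rho_{\hbar}-\rho\|_{H^{-1}}+\|J_{\hbar}-\rho u\|_{\mathrm{BL}}\le C\sqrt{\mathcal{H}_{\hbar}(t)}.
\end{equation}
In particular, if $\mathcal{H}_{\hbar}(0)\to0$ as $\hbar\to0$, then $\mathcal{H}_{\hbar}(t)$ and the four norms in \eqref{convergence} tend to $0$ uniformly on $[0,T]$.
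\end{thm}

A solution of \eqref{EM} as in the first hypothesis exists for some $T>0$ whenever $\|u^{\mathrm{in}}\|_{\infty}<1$ (Theorem \ref{existence}). The solution of \eqref{MS} is provided by the following result.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{NW}}]\label{NWthm}
For data in $H^{4}\times H^{4}\times H^{3}$ obeying \eqref{MSin}, the system \eqref{MS} has a unique global solution with $(\psi_{\hbar},A_{\hbar},\partial_{t}A_{\hbar})\in C([0,\infty);H^{4}\times H^{4}\times H^{3})$.
\end{thm}

The normalization of \cite{NW} is reached by writing $(\psi_{\hbar},A_{\hbar})(t,x)=(\frac{\sqrt8}{\hbar}\widetilde\psi,2\widetilde A)(\frac{2t}{\hbar},\frac{2x}{\hbar})$.

\subsection{Strategy and key ideas.}
Most of the work in \cite{BP} goes into differentiating $\mathcal{U}_{\hbar}$. There $P^{2}$ is expanded around $(i\hbar\nabla+A_{\hbar})^{2}$ and the resulting terms are differentiated with the von Neumann equation. They are then reassembled using the kinetic energy balance and two identities for nested anticommutators quoted from earlier work. This leads to a formula for $\frac{\dd}{\dd t}\mathcal{H}_{\hbar}$, whose uncontrolled terms are finally cancelled by the correction.

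We keep $P^{2}$ intact and expand the Hamiltonian around it instead. The remainder has order one and can be absorbed in the time derivative, so the Schr\"odinger equation becomes
\[
i\hbar\mathcal{D}\psi_{\hbar}=\tfrac12P^{2}\psi_{\hbar},
\]
where $\mathcal{D}$ is a covariant material derivative along $u$. A Hamiltonian does not change its own expectation, so $\mathcal{U}_{\hbar}$ varies only through $[\mathcal{D},P]$. This commutator is an application of the product rule. It consists of a term in $D_{x}u$ and the Lorentz force $e_{\hbar}+u\times b_{\hbar}$. That force does work against the relative current
\[
m_{\hbar}\coloneqq J_{\hbar}-\rho_{\hbar}u=-\Re\big(\overline{\psi_{\hbar}}P\psi_{\hbar}\big),
\]
and Poynting's theorem in the moving frame shows that the field part of $\mathcal{G}_{\hbar}$ loses exactly the same amount. Adding the two balances gives \eqref{identity}. We need no conservation of energy, no formula for $\frac{\dd}{\dd t}\mathcal{H}_{\hbar}$, and no commutator with a second order operator.

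Several ingredients come from earlier work. The functional $\mathcal{G}_{\hbar}$ and the concluding Gr\"onwall argument are those of \cite{BP}. A Poynting correction of this type, with the same restriction on the velocity, was used for the Navier-Stokes-Maxwell system by Ars\'enio and Saint-Raymond \cite{AS}, and Salvi \cite{Sa} modulates the full stress-energy tensor in the frame of the fluid. If $A_{\hbar}+u=\nabla\theta$, the displayed equation is the usual transport form of the equation for the amplitude $e^{-i\theta/\hbar}\psi_{\hbar}$, on which Alazard and Carles \cite{AC} base their modulated energy estimates. The point here is that this form of the equation remains available, and does all the work, when no phase $\theta$ exists.

\medskip

In \S\ref{fieldsec} we prove the field balance and record that it also yields local existence for \eqref{EM}. Theorem \ref{main} is proved in \S\ref{mainsec}.

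\section{Field balance and local existence for \eqref{EM}}\label{fieldsec}
\subsection{Poynting's theorem in a moving frame}
For real vector fields $u$ and $F=(e,b)$ define
\[
\mathbf{S}_{u}F\coloneqq(e+u\times b,\ b-u\times e),\qquad
\mathbf{M}_{u}F\coloneqq(u\dv e-\curl b,\ u\dv b+\curl e).
\]
The matrix $\mathbf{S}_{u}$ is symmetric, and
\begin{equation}\label{coercive}
F\cdot\mathbf{S}_{u}F=|F|^{2}-2u\cdot(e\times b),\qquad 2|u\cdot(e\times b)|\le|u|\,|F|^{2}.
\end{equation}
The following lemma combines the classical energy and momentum laws of the electromagnetic field.

\begin{lem}\label{field}
Let $u\in C^{1}([0,T];H^{3})$, and let $F=(e,b)\in C([0,T];H^{1})\cap C^{1}([0,T];L^{2})$ satisfy $\partial_{t}F+\mathbf{M}_{u}F=(-m,0)$. Then
\[
\frac{\dd}{\dd t}\,\frac12\int_{\R^{3}}F\cdot\mathbf{S}_{u}F\,\dd x
=\int_{\R^{3}}\Big(-m\cdot(e+u\times b)+D_{x}u:\sigma(e,b)-\partial_{t}u\cdot(e\times b)\Big)\,\dd x.
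\]
\end{lem}
\begin{proof}
Since $u$ is orthogonal to $u\times e$ and $u\times b$,
\begin{align}
\mathbf{S}_{u}F\cdot\mathbf{M}_{u}F
&=b\cdot\curl e-e\cdot\curl b+u\cdot\big(e\dv e+(\curl e)\times e+b\dv b+(\curl b)\times b\big)\notag\\
&=\dv(e\times b)+u\cdot\dv\sigma(e,b).\label{poynting}
\end{align}
By the symmetry of $\mathbf{S}_{u}$, the derivative in the statement is $\int\big(\mathbf{S}_{u}F\cdot\partial_{t}F-\partial_{t}u\cdot(e\times b)\big)\,\dd x$. Insert the equation, use \eqref{poynting}, and integrate by parts.
\end{proof}

\subsection{Local in time existence}
This subsection only shows that the first hypothesis of Theorem \ref{main} can be met, and it is not used in \S\ref{mainsec}. The reduced system and the symmetrizer below are those of \cite{BP}.

\begin{thm}[{\cite{Ka}, \cite[Chapter 5]{Ta}}]\label{kato}
Let $\Omega\subset\R^{n}$ be an open set containing $0$. Let $\mathbf{S},\mathbf{B}^{1},\mathbf{B}^{2},\mathbf{B}^{3}$ be smooth $n\times n$ matrix functions on $\Omega$, with $\mathbf{S}$ symmetric positive definite and each $\mathbf{S}\mathbf{B}^{k}$ symmetric. Let $N\in C^{\infty}(\Omega;\R^{n})$ with $N(0)=0$. If $W^{\mathrm{in}}\in H^{4}(\R^{3})$ takes values in a compact subset of $\Omega$, then for some $T>0$ the problem
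\[
\partial_{t}W+\sum_{k=1}^{3}\mathbf{B}^{k}(W)\partial_{k}W=N(W),\qquad W|_{t=0}=W^{\mathrm{in}}
\]
has a solution $W\in C([0,T];H^{4})\cap C^{1}([0,T];H^{3})$ with values in a compact subset of $\Omega$.
\end{thm}

\begin{thm}\label{existence}
If $(u^{\mathrm{in}},E^{\mathrm{in}},B^{\mathrm{in}})\in H^{4}(\R^{3})$ obeys \eqref{EMin} and $\|u^{\mathrm{in}}\|_{\infty}<1$, then for some $T>0$ the system \eqref{EM} has a solution with $(u,E,B)\in C([0,T];H^{4})$ and $\Lambda<1$.
\end{thm}
\begin{proof}
Consider, on $\Omega=\{(u,E,B)\in\R^{9}:|u|<1\}$, the system
\[
\partial_{t}u+u\cdot\nabla u=E+u\times B,\qquad \partial_{t}(E,B)+\mathbf{M}_{u}(E,B)=0,
\]
and write $\mathbf{M}_{u}=\sum_{k}\mathbf{M}_{u}^{k}\partial_{k}$. For constant $u$, the right-hand side of \eqref{poynting} is $\sum_{k}\partial_{k}\big(q_{k}(F,F)\big)$ for some symmetric bilinear forms $q_{k}$. Taking $F=F_{0}+x_{k}F_{1}$ and $x=0$ gives $F_{0}\cdot\mathbf{S}_{u}\mathbf{M}_{u}^{k}F_{1}=2q_{k}(F_{0},F_{1})$, so $\mathbf{S}_{u}\mathbf{M}_{u}^{k}$ is symmetric. By \eqref{coercive}, Theorem \ref{kato} applies with $\mathbf{S}=\mathrm{diag}(I,\mathbf{S}_{u})$.

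Both $\rho\coloneqq\dv E$ and $\beta\coloneqq\dv B$ solve $\partial_{t}f+\dv(uf)=0$. Since $\beta|_{t=0}=0$ and $\frac{\dd}{\dd t}\|\beta\|_{2}^{2}\le\|\dv u\|_{\infty}\|\beta\|_{2}^{2}$, we get $\beta=0$. Hence \eqref{EM} holds.
\end{proof}

\section{The semiclassical limit: Proof of Theorem \ref{main}}\label{mainsec}
We fix $\hbar$ and drop it from $\psi_{\hbar},A_{\hbar},\varphi_{\hbar},e_{\hbar},b_{\hbar},m_{\hbar}$. All time regularity refers to $[0,T]$. Since $\rho_{\hbar}\in C(L^{1}\cap H^{4})$, we have $\varphi\in C(L^{\infty})$ and $\nabla\varphi\in C(H^{4})$. The equations then give $\psi\in C^{1}(H^{2})$ and $u\in C^{1}(H^{3})$, so $P\psi\in C^{1}(H^{1})$ and $K<\infty$. This justifies all the differentiations and integrations by parts below.

The imaginary part of the Schr\"odinger equation multiplied by $\overline{\psi}$ is $\partial_{t}\rho_{\hbar}+\dv J_{\hbar}=0$. Thus $\|\psi\|_{2}=1$ and $\partial_{t}\nabla\varphi=(I-\mathbb{P})J_{\hbar}$. Hence \eqref{MS} shows that $(E_{\hbar},B_{\hbar})$ solves Maxwell's equations with sources $(\rho_{\hbar},J_{\hbar})$. Subtract the Maxwell equations in \eqref{EM} and use $J_{\hbar}-\rho u=m+(\rho_{\hbar}-\rho)u$. For $F\coloneqq(e,b)\in C(H^{3})\cap C^{1}(H^{2})$ this gives
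\begin{equation}\label{difference}
\dv e=\rho_{\hbar}-\rho,\qquad \dv b=0,\qquad \partial_{t}F+\mathbf{M}_{u}F=(-m,0).
\end{equation}

Now define the material derivative
\[
\mathcal{D}\coloneqq\partial_{t}+u\cdot\nabla+\frac12\dv u+\frac{i}{\hbar}V,\qquad V\coloneqq\varphi-u\cdot A-\frac12|u|^{2}.
\]
We shall use repeatedly that $[P_{k},g]=i\hbar\partial_{k}g$ for a function $g$, so that
\begin{equation}\label{vee}
P_{k}\vee g=2gP_{k}+i\hbar\partial_{k}g.
\end{equation}

\begin{lem}\label{comoving}
We have
\begin{equation}\label{key}
i\hbar\mathcal{D}\psi=\frac12P^{2}\psi,\qquad
[\mathcal{D},P_{j}]=-(e+u\times b)^{j}-\frac12\sum_{k=1}^{3}P_{k}\vee\partial_{j}u^{k}.
\end{equation}
\end{lem}
\begin{proof}
\textbf{The equation.} By \eqref{vee}, the Hamiltonian in \eqref{MS} is
\[
\tfrac12(P-u)^{2}+\varphi=\tfrac12P^{2}-u\cdot P-\tfrac{i\hbar}{2}\dv u+\tfrac12|u|^{2}+\varphi
=\tfrac12P^{2}-i\hbar\big(u\cdot\nabla+\tfrac12\dv u\big)+V.
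\]
\textbf{The commutator.} Put $a\coloneqq A+u$, so that $i\hbar\nabla=P-a$. The product rule gives
\[
[\mathcal{D},P_{j}]=(\partial_{t}+u\cdot\nabla)a^{j}-\partial_{j}u\cdot(P-a)-\tfrac{i\hbar}{2}\partial_{j}\dv u+\partial_{j}V.
\]
By \eqref{vee}, $\partial_{j}u\cdot P+\frac{i\hbar}{2}\partial_{j}\dv u=\frac12\sum_{k}P_{k}\vee\partial_{j}u^{k}$. Since $a\cdot\partial_{j}u+\partial_{j}V=\partial_{j}\varphi-u\cdot\partial_{j}A$, the remaining terms add up to
\[
(\partial_{t}u+u\cdot\nabla u)^{j}+(\partial_{t}A^{j}+\partial_{j}\varphi)+(u\cdot\nabla A^{j}-u\cdot\partial_{j}A)
=(E+u\times B)^{j}-E_{\hbar}^{j}-(u\times B_{\hbar})^{j},
\]
which is $-(e+u\times b)^{j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{The identity \eqref{identity}.} The operator $\mathcal{D}-\partial_{t}$ is skew-symmetric and each $P_{j}$ is symmetric. Therefore
\[
\frac{\dd}{\dd t}\mathcal{U}_{\hbar}=\sum_{j}\Re\langle P_{j}\psi,\mathcal{D}P_{j}\psi\rangle
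=\Re\langle P^{2}\psi,\mathcal{D}\psi\rangle+\sum_{j}\Re\langle P_{j}\psi,[\mathcal{D},P_{j}]\psi\rangle.
\]
By \eqref{key}, $\langle P^{2}\psi,\mathcal{D}\psi\rangle=\frac{1}{2i\hbar}\|P^{2}\psi\|_{2}^{2}$ is purely imaginary. Using the commutator in \eqref{key} and $m=-\Re(\overline{\psi}P\psi)$, we obtain
\begin{equation}\label{matter}
\frac{\dd}{\dd t}\mathcal{U}_{\hbar}=\int_{\R^{3}}m\cdot(e+u\times b)\,\dd x+\mathcal{Q},\qquad
\mathcal{Q}\coloneqq-\frac12\sum_{j,k}\Re\big\langle P_{j}\psi,(P_{k}\vee\partial_{j}u^{k})\psi\big\rangle.
\end{equation}
By \eqref{coercive}, $\mathcal{G}_{\hbar}=\mathcal{U}_{\hbar}+\frac12\int F\cdot\mathbf{S}_{u}F\,\dd x$, and by \eqref{difference}, Lemma \ref{field} applies to the last integral. The terms containing $m$ cancel, leaving
\begin{equation}\label{sum}
\frac{\dd}{\dd t}\mathcal{G}_{\hbar}=\mathcal{Q}+\int_{\R^{3}}\big(D_{x}u:\sigma(e,b)-\partial_{t}u\cdot(e\times b)\big)\,\dd x.
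\end{equation}
This is \eqref{identity}, except that $\partial_{j}u^{k}$ stands in place of $\partial_{k}u^{j}$. The order of the indices does not matter. Indeed, for real $g\in H^{3}$, \eqref{vee} and $\Re(\overline{P_{j}\psi}\,i\hbar\psi)=\frac{\hbar^{2}}{2}\partial_{j}\rho_{\hbar}$ give
\[
\frac12\tr\big(P_{j}\vee(P_{k}\vee g)R_{\hbar}\big)=\Re\langle P_{j}\psi,(P_{k}\vee g)\psi\rangle
=\int_{\R^{3}}g\Big(2\Re\big(\overline{P_{j}\psi}\,P_{k}\psi\big)-\frac{\hbar^{2}}{2}\partial_{j}\partial_{k}\rho_{\hbar}\Big)\,\dd x,
\]
and the last expression is symmetric in $j$ and $k$.

\medskip\noindent
\textbf{The estimate \eqref{bound}.} By \eqref{vee}, the Cauchy-Schwarz inequality and $\|\psi\|_{2}=1$,
\[
|\mathcal{Q}|\le\|D_{x}u\|_{\infty}\|P\psi\|_{2}^{2}+\frac{\hbar}{2}\|\nabla\dv u\|_{\infty}\|P\psi\|_{2}\le K(\mathcal{U}_{\hbar}+\hbar^{2}).
\]
Since $|\sigma(e,b)|\le|F|^{2}$ and $|e\times b|\le\frac12|F|^{2}$, the integral in \eqref{sum} is at most $\frac{K}{2}\|F\|_{2}^{2}$. By \eqref{coercive}, $(1-\Lambda)\mathcal{H}_{\hbar}\le\mathcal{G}_{\hbar}\le(1+\Lambda)\mathcal{H}_{\hbar}$. Hence
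\[
\frac{\dd}{\dd t}(\mathcal{G}_{\hbar}+\hbar^{2})\le K(\mathcal{H}_{\hbar}+\hbar^{2})\le\frac{K}{1-\Lambda}(\mathcal{G}_{\hbar}+\hbar^{2}),
\]
and Gr\"onwall's lemma yields \eqref{bound}.

\medskip\noindent
\textbf{The estimate \eqref{convergence}.} Each of $\|e\|_{2}$, $\|b\|_{2}$ and $\|m\|_{1}\le\|\psi\|_{2}\|P\psi\|_{2}$ is at most $\sqrt{2\mathcal{H}_{\hbar}}$. By \eqref{difference}, $\|\rho_{\hbar}-\rho\|_{H^{-1}}=\|\dv e\|_{H^{-1}}\le\|e\|_{2}$. Finally, $J_{\hbar}-\rho u=m+u\dv e$, so for $\|\Psi\|_{W^{1,\infty}}\le1$,
\[
\Big|\int_{\R^{3}}(J_{\hbar}-\rho u)\cdot\Psi\,\dd x\Big|
=\Big|\int_{\R^{3}}\big(m\cdot\Psi-e\cdot\nabla(u\cdot\Psi)\big)\,\dd x\Big|
\le\|m\|_{1}+C\|u\|_{H^{1}}\|e\|_{2}.
\]
This proves \eqref{convergence}. The last assertion of the theorem follows from \eqref{bound} and \eqref{convergence}, since $K$, $\Lambda$ and $C$ do not depend on $\hbar$.
\end{proof}

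\begin{thebibliography}{99}

\bibitem{AC} T.~Alazard and R.~Carles.
Supercritical geometric optics for nonlinear Schr\"odinger equations.
\emph{Arch. Ration. Mech. Anal.}, 194:315--347, 2009.

\bibitem{AS} D.~Ars\'enio and L.~Saint-Raymond.
\emph{From the Vlasov-Maxwell-Boltzmann system to incompressible viscous electro-magneto-hydrodynamics}.
arXiv:1604.01547, 2016.

\bibitem{BP1} I.~Ben-Porat.
From magnetized Coulombic quantum dynamics to magnetized fluids.
arXiv:2608.18476, 2026.

\bibitem{BP} I.~Ben-Porat.
From the Maxwell-Schr\"odinger equation to the Euler-Maxwell equation in the semiclassical limit.
arXiv:2610.11199, 2026.

\bibitem{Br} Y.~Brenier.
Convergence of the Vlasov-Poisson system to the incompressible Euler equations.
\emph{Comm. Partial Differential Equations}, 25:737--754, 2000.

\bibitem{GP} F.~Golse and T.~Paul.
Mean-field and classical limit for the $N$-body quantum dynamics with Coulomb interaction.
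\emph{Comm. Pure Appl. Math.}, 75:1332--1376, 2022.

\bibitem{Ka} T.~Kato.
The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\emph{Arch. Ration. Mech. Anal.}, 58:181--205, 1975.

\bibitem{KM} J.~Kim and B.~Moon.
Hydrodynamic limit of the Maxwell-Schr\"odinger equations to the compressible Euler-Maxwell equations.
\emph{J. Differential Equations}, 2024.

\bibitem{LS} N.~Leopold and C.~Saffirio.
Derivation of the Vlasov-Maxwell system from the Maxwell-Schr\"odinger equations with extended charges.
arXiv:2308.16074.

\bibitem{LP} P.-L.~Lions and T.~Paul.
Sur les mesures de Wigner.
\emph{Rev. Mat. Iberoamericana}, 9:553--618, 1993.

\bibitem{MM} P.~A.~Markowich and N.~J.~Mauser.
The classical limit of a self-consistent quantum-Vlasov equation in 3D.
\emph{Math. Models Methods Appl. Sci.}, 3:109--124, 1993.

\bibitem{NW} M.~Nakamura and T.~Wada.
Global existence and uniqueness of solutions to the Maxwell-Schr\"odinger equations.
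\emph{Comm. Math. Phys.}, 276:315--339, 2007.

\bibitem{Pu} M.~Puel.
Convergence of the Schr\"odinger-Poisson system to the incompressible Euler equations.
\emph{Comm. Partial Differential Equations}, 27:2311--2331, 2002.

\bibitem{Sa} T.~Salvi.
Semi-classical limit of the massive Klein-Gordon-Maxwell system toward the relativistic Euler-Maxwell system via an adapted modulated energy method.
arXiv:2502.06622, 2025.

\bibitem{Ta} M.~E.~Taylor.
\emph{Pseudodifferential Operators and Nonlinear PDE}.
Birkh\"auser, Boston, 1991.

\end{thebibliography}
\end{document}
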